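\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\qed}{\hbox{\rule{6pt}{6pt}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega^{\rm spin}}
\newcommand{\nc}[1]{\langle\!\langle #1\rangle\!\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Classification and Invertibility of Twist-Spun Knots\\ with Trivial Handles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For $m\geq 2$, the $m$-twist spin of an oriented classical knot is shown to determine the knot. For $m\geq 3$ this remains true after any number of trivial $1$-handles are attached. For $m=2$ it fails, but only through $2$-bridge summands: two $2$-twist spun $2$-bridge knots become equivalent after two trivial handles exactly when their lens spaces have the same oriented homotopy type. As an application, invertibility of stabilized twist spins is decided for all knots, all $m\geq2$ and all genera, apart from an explicit family of tori with $m=2$.
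\end{abstract}

\section{Introduction}

The twist spins $\tau^m(K)$ of a classical knot $K$ were introduced by Zeeman \cite{Zee}, and they are the standard test for methods that detect the orientation of a knotted surface. A surface is {\it invertible} if it is equivalent to itself with the opposite orientation, by a map that preserves the orientation of $S^4$. Litherland \cite{Lit} showed that $\tau^m(K)$ is invertible when $K$ is $(+)$-amphicheiral. The converse was proved for several families \cite{Gor03,TT}, and the general case is recorded as open in \cite{TT}.

Less is known about the {\it stabilized} surface $\tau^m_g(K)$, obtained by attaching $g$ trivial $1$-handles. Here the main tool has been the quandle cocycle invariant. Carter, Elhamdadi, Gra\~na and Saito \cite{CEGS} used it to study even twist spins of the $3$-colorable prime knots with at most nine crossings, leaving $8_{20}$ undecided.

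In this paper, we treat all knots and all $m\geq2$, and we classify the surfaces themselves. If $m\geq3$ or $g=0$, then $\tau^m_g(K)$ determines the oriented knot $K$. In particular, it is invertible only when $K$ is $(+)$-amphicheiral. One might expect the same for $m=2$ and $g>0$, but this is false in every positive genus. For $g\geq2$ we determine exactly what is lost: each $2$-bridge summand of $K$ is remembered only through the oriented homotopy type of its lens space. For $g=1$ we prove that no more than this is lost, and we give infinitely many pairs of knots that become indistinguishable. We do not decide whether one handle suffices for all such pairs.

Known results are collected in Section~\ref{prelimsec}. In Section~\ref{bordsec} a spin bordism class is used to recover $K$ from $\tau^m_g(K)$. Moves on $1$-handles are developed in Section~\ref{movesec}, and in Section~\ref{torussec} they are combined with surgery on torus knots to construct the equivalences. The main theorems are assembled and compared with earlier work in Section~\ref{mainsec}.

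\section{Preliminary}\label{prelimsec}

\subsection*{Conventions}

Manifolds and knots are smooth and oriented, and $\cong$ denotes equivalence preserving all orientations. The reverse and the mirror image of $K$ are $-K$ and $K^*$; thus $K$ is {\it $(+)$-amphicheiral} if $K\cong K^*$. A {\it surface-knot} $S$ is a closed connected surface in $S^4$. It has exterior $X(S)$, group $G(S)$ and positive meridian $\mu$. The unknotted surface of genus $g$ is $U_g$.

The lens space $L(p,q)$ is $p/q$-surgery on the unknot, and $K(p,q)$ is the $2$-bridge link with double branched cover $L(p,q)$. It depends only on $q$ modulo $p$, and is unchanged if $q$ is inverted modulo $p$. For odd $p$ it is an invertible knot, with mirror image $K(p,-q)$.

\begin{definition}\label{approxdef}{\rm
We write $K\approx K'$ if the prime summands of $K$ and $K'$ can be matched so that each pair either is equivalent, or has the form $K(p,q)$, $K(p,q')$ with $qq'$ a square modulo $p$.
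}\end{definition}

The last condition says that $L(p,q)$ and $L(p,q')$ have the same oriented homotopy type.

\subsection*{Twist spins}

Let $L$ be a link with a base point. Removing a small ball about the base point leaves a tangle $(B,A)$, with $\partial A$ the poles of $\partial B$. Let $r_\theta$ denote rotation by $\theta$ about the polar axis. The $m$-twist spin is defined by
$$(S^4,\tau^m(L))=(B,A)\times S^1\ \cup\ (\partial B,\partial A)\times D^2,$$
with gluing map $(x,\theta)\mapsto(r_{m\theta}x,\theta)$. For a knot $K$ put $\tau^m_g(K)=\tau^m(K)\#U_g$. Twist spinning commutes with connected sum, and by \cite{Lit}
\begin{equation}\label{lith}
\tau^m_g(K^*)\cong-\tau^m_g(K),\qquad \tau^m_g(-K)\cong\tau^m_g(K)^*.
\end{equation}

For a $2$-knot $F$ let $M(F)=X(F)\cup D^3\times S^1$, with the spin structure extending the one that $X(F)$ inherits from $S^4$. Let $\Sigma=\Sigma_m(K)$ be the $m$-fold cyclic branched cover, and let $t$ be the covering transformation that rotates by $2\pi/m$ about the oriented branch curve. Zeeman's theorem \cite{Zee} takes the following form, up to sign conventions that do not depend on $K$.

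\begin{itemize}
\item[(Z)] $M(\tau^m(K))$ is the mapping torus of $t$, and the core $c$ of $D^3\times S^1$ is the circle swept out by a fixed point of $t$. The framing of $c$ on which surgery gives back $(S^4,\tau^m(K))$ is given by the path of rotations through angles from $0$ to $2\pi/m$ about the oriented branch curve.
\end{itemize}

To see the framing, note that rotation of the factor $S^1$ extends to a circle action on $S^4$. On $\partial X=S^2\times S^1$ it has the form $(x,\varphi)\mapsto(r_\theta x,\varphi+m\theta)$. It therefore extends over $D^3\times S^1$, and the monodromy is its time $2\pi/m$ map.

Thus $G(\tau^m(K))=\pi\rtimes\langle\mu\rangle$, where $\pi=\pi_1(\Sigma)$ is the commutator subgroup. The quotient by the central element $\mu^m$ is the fundamental group of the orbifold $O_m(K)=\Sigma/\langle t\rangle$.

\subsection*{Branched covers}

Let $m\geq2$. We use the following known results.

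\begin{itemize}
\item[(B1)] If $K$ is prime, then $\Sigma_m(K)$ is irreducible and not simply connected, by the equivariant sphere theorem and the Smith conjecture \cite{MB}. So $\pi$ is non-trivial, freely indecomposable and not infinite cyclic. If $\pi$ is infinite, then $\Sigma_m(K)$ is aspherical.

\item[(B2)] If $K$ is prime and $\pi$ is finite, then up to mirror image one of the following holds (\cite{BP,Dun}; see \cite[\S4]{TT}):
\begin{itemize}
\item[(a)] $m=2$ and $K$ is a $2$-bridge knot;
\item[(b)] $m=2$ and $K$ is a Montesinos knot of type $(2,3,3)$ or $(2,3,5)$;
\item[(c)] $K=T(2,3)$ with $m=3,4,5$, or $K=T(2,5)$ with $m=3$.
\end{itemize}
All these knots are invertible. In (b) and (c) the Sylow $2$-subgroup of $\pi$ is the quaternion group $Q_8$, and $m$ and $\pi$ determine $K$ up to mirror image. In (c) the order of $\pi$ suffices for this. In (b), $\pi$ determines $\Sigma$ and its Seifert invariants up to orientation \cite{Orl}, and these determine $K$.

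\item[(B3)] If $K$ and $K'$ are prime and their covers are aspherical, then every isomorphism $\pi_1^{\rm orb}O_m(K)\to\pi_1^{\rm orb}O_m(K')$ is induced, up to conjugation, by a diffeomorphism of orbifolds.

When both orbifolds are sufficiently large, this is Takeuchi's version of Waldhausen's theorem \cite{Tak}. (They are irreducible and finitely covered by manifolds, and they contain no sphere with three cone points.) Otherwise, by \cite{BP,MS}, they are both hyperbolic, both Euclidean or both Seifert fibered. The statement is then Mostow rigidity, Bieberbach's theorem, or the rigidity of Seifert fiberings \cite{LR}.

\item[(B4)] A link whose double branched cover is a lens space, or a connected sum of lens spaces, is the corresponding $2$-bridge link or a connected sum of such links \cite{HR,KT}.

\item[(B5)] Surgery with coefficient $NQ$ on the positive torus knot $T(N,Q)$ gives $L(N,Q)\#L(Q,N)$. If $p=6q\pm1$, then $p/q$-surgery on $T(3,2)$ gives $L(p,4q)$ \cite{Mos}.

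\item[(B6)] The signature $\rho$-invariant of a closed $3$-manifold with a character is invariant under $h$-cobordism, is additive under connected sum, and vanishes for the trivial character \cite{APS}. If an isomorphism between the groups of two lens spaces of odd order matches the $\rho$-invariants of all characters, then the spaces are orientation-preservingly diffeomorphic (\cite[\S7]{AB}, \cite[\S14E]{Wal}).
\end{itemize}

\section{Knot invariants from spin bordism}\label{bordsec}

\subsection*{Definitions}

For a group $G$ put $\Omega(G)=\Om_4(BG)/\Om_4({\rm pt})$. For a $2$-knot $F$, let $[F]\in\Omega(G(F))$ be the class of $M(F)$. We extend this class to surfaces of higher genus.

Let $S$ be a surface-knot. Write $\partial X(S)=S\times S^1$ so that $S\times\{1\}$ bounds a Seifert hypersurface; this fixes the trivialization of the normal bundle up to homotopy. The spin structure on $S\times S^1$ is a product, and its restriction to $S$ bounds, because the hypersurface is spin. Choose any compact connected spin manifold $V$ with this boundary.

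\begin{definition}{\rm
Let $\psi:G(S)\to G$ be a homomorphism that kills $\pi_1(S\times\{1\})$. Extend $\psi$ to the closed spin manifold $X(S)\cup V\times S^1$ by killing $\pi_1(V)$. The resulting class is denoted by $[S,\psi]\in\Omega(G)$.
}\end{definition}

\begin{lemma}\label{bordlemma}
The class $[S,\psi]$ does not depend on $V$, and so is preserved by equivalences of surface-knots. If $S=F\#R$ with $F$ a $2$-knot, and $\psi:G(F)*_{\langle\mu\rangle}G(R)\to G(F)$ abelianizes $G(R)$, then $[S,\psi]=[F]$.
\end{lemma}
{\it Proof.\/}
The classes given by $V$ and $V'$ differ by that of $(V\cup-V')\times S^1$, mapped to $BG$ through the factor $S^1$. This class is zero since $\Om_3=0$.

For the second statement, $X(S)$ is the union of $X(F)$ and $X(R)$ along $D^2\times S^1$. Hence $X(S)\cup V\times S^1=X(F)\cup Z$, where $\partial Z=S^2\times S^1$ and the map $Z\to BG(F)$ factors through the meridian circle. So $[S,\psi]-[F]$ is represented by $Z\cup-(D^3\times S^1)$, and comes from $\Om_4(S^1)=\Om_4\oplus\Om_3=\Om_4$.
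\qed

\subsection*{Computations for twist spins}

Orbifold groups were used to compare twist spins in \cite{FI}. The class $[F]$ supplies the orientations, which the group does not see. The argument below with spin structures is in the spirit of Gordon's proof \cite{Gor76} that a twist spin need not be determined by its exterior.

\begin{proposition}\label{primeprop}
Let $K$, $K'$ be prime, $F=\tau^m(K)$ and $F'=\tau^m(K')$, where $m\geq2$. Suppose that an isomorphism $\phi:G(F)\to G(F')$ satisfies $\phi(\mu)=\mu'$ and $\phi_*[F]=[F']$. Then $K\cong K'$, or else $m=2$, $K=K(p,q)$ and $K'=K(p,q')$ with $qq'$ a square modulo $p$.
\end{proposition}
{\it Proof.\/}
Write $M=M(F)$, and use primes for the objects belonging to $K'$. Note that $\phi(\pi)=\pi'$.

Suppose first that $\pi$ is infinite. Then $M'$ is aspherical, and we take $BG(F')=M'$. By (B3), the isomorphism of orbifold groups induced by $\phi$ comes from a diffeomorphism $f:O_m(K)\to O_m(K')$. Since $\phi(\mu)=\mu'$, a lift $\tilde f:\Sigma\to\Sigma'$ satisfies $\tilde ft=t'\tilde f$. It defines a diffeomorphism $h=\tilde f\times{\rm id}:M\to M'$ of mapping tori. The projections of $M$ to $O_m(K)$ and $S^1$ embed $G(F)$ in $\pi_1^{\rm orb}O_m(K)\times\Z$, and $h$ covers $f$ and the identity. So $h$ induces $\phi$ up to conjugation. Consequently $h:M\to M'$ and ${\rm id}:M'\to M'$ represent the same element of $\Omega(G(F'))$.

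In particular $h$ has degree one. Thus $f$ preserves the orientation of $S^3$, and $f(K)=\pm K'$. Assume that $f(K)=-K'$. Then $\tilde ft\tilde f^{-1}=(t')^{-1}$, so $m=2$. The circle $h(c)$ can be slid along the branch curve to $c'$. By (Z), the framings of $h(c)$ and $c'$ are given by rotations through $-\pi$ and $+\pi$, so they differ by the generator of $\pi_1SO(3)$.

Taking the transverse preimage of the framed circle $c'$ defines a homomorphism
$$\Omega(G(F'))\longrightarrow\Om_1=\Z_2 .$$
With their own framings $c$ and $c'$ have the bounding spin structure, because the spin structures of $M$ and $M'$ extend over the surgeries. So this homomorphism is zero on the class of ${\rm id}$ and non-zero on the class of $h$. This contradiction shows that $K\cong K'$.

Now suppose that $\pi$ is finite. The composite $\Omega(G(F))\to H_4(G(F))\to H_3(\pi)$, in which the second map comes from the Wang sequence, sends $[F]$ to $[\Sigma]$. Hence $\phi_*[\Sigma]=[\Sigma']$. If $\pi$ is cyclic, both knots are as in (B2)(a). Then $\phi$ preserves the linking forms of $L(p,q)$ and $L(p,q')$, so $qq'$ is a square modulo $p$.

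Otherwise $K'$ is $K$ or $K^*$, by (B2). If $K'=K^*$, then $\Sigma'=-\Sigma$, and some automorphism of $\pi$ negates $[\Sigma]$. After a conjugation it preserves a Sylow subgroup $Q_8$. By transfer it then negates the generator $[S^3/Q_8]$ of $H_3(Q_8)=\Z_8$. But the dual group $H^4(Q_8)$ is generated by the second Chern class of the unique irreducible $2$-dimensional representation, and every automorphism fixes this class. Hence $K'\cong K$.
\qed

\begin{theorem}\label{rigidthm}
Let $m\geq2$. If $\tau^m_g(K)\cong\tau^m_g(K')$, then $K\approx K'$. If in addition $m\geq3$ or $g=0$, then $K\cong K'$.
\end{theorem}
{\it Proof.\/}
Let $K_1,\ldots,K_n$ be the prime summands of $K$, and put $P_i=\pi_1\Sigma_m(K_i)$ and $S=\tau^m_g(K)$. Then
$$G(S)=(P_1*\cdots*P_n)\rtimes\langle\mu\rangle .$$
Let $\psi_i:G(S)\to G(\tau^m(K_i))$ be the quotient by the normal closure of all $P_j$ with $j\neq i$. Use similar notation for $K'$.

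The equivalence induces $\phi:G(S)\to G(S')$, and we may assume $\phi(\mu)=\mu'$. By (B1) and the Kurosh uniqueness theorem, $n=n'$ and, after renumbering, $\phi(P_i)$ is conjugate to $P_i'$. So there are meridian-preserving isomorphisms $\phi_i$ with $\phi_i\psi_i=\psi'_i\phi$. By Lemma~\ref{bordlemma},
$$\phi_{i*}[\tau^m(K_i)]=[S,\phi_i\psi_i]=[S',\psi_i']=[\tau^m(K_i')].$$
Proposition~\ref{primeprop} now gives $K\approx K'$, and gives $K\cong K'$ when $m\geq3$.

Let $m=2$ and $g=0$. It remains to match the $2$-bridge summands, and we use signatures, as in \cite{Rub}. The equivalence gives a diffeomorphism $M(S)\to M(S')$. It lifts to a diffeomorphism $\Sigma_2(K)\times\R\to\Sigma_2(K')\times\R$ that preserves the orientation and each end. The region between two distant cross-sections is an oriented $h$-cobordism from $\Sigma_2(K)$ to $\Sigma_2(K')$ inducing $\phi$. Suppose that $K_i$ is $2$-bridge, and consider the characters that are trivial on every $P_j$ with $j\neq i$. By (B6), $\phi_i$ matches all $\rho$-invariants of the lens spaces $\Sigma_2(K_i)$ and $\Sigma_2(K_i')$. These spaces are therefore orientation-preservingly diffeomorphic, and $K_i\cong K_i'$.
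\qed

\section{Moves on $1$-handles}\label{movesec}

\subsection*{Definitions}

In this section and the next, $m=2$. An {\it arc} for a based link $L$ is an embedded arc in $S^3$ that meets $L$ exactly in its end points and misses the base point. For disjoint arcs $\alpha_1,\ldots,\alpha_k$, let $F(L;\alpha_1,\ldots,\alpha_k)$ be obtained from $\tau^2(L)$ by attaching orientation-compatible $1$-handles with cores $\alpha_j\times\{{\rm pt}\}\subset B\times S^1$.

The result of attaching such a handle depends only on the homotopy class of its core, among paths with ends on the surface and interior in the complement \cite{Boy}. A short core gives connected sum with $U_1$.

By van Kampen's theorem, the group of $F(L;\alpha_1,\ldots,\alpha_k)$ is obtained from $\pi_1(S^3\setminus L)$ by adding two kinds of relations. The square of the meridian $\mu$ at the base point is central; and $x_{\alpha_j}=y_{\alpha_j}$, where $x_\alpha,y_\alpha$ are the positive meridians at the two ends of $\alpha$, joined along $\alpha$. The loop $s=\{{\rm pt}\}\times S^1$ represents $\mu^{\pm2}$.

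\subsection*{Three moves}

In the next three lemmas, dots stand for further arcs. These arcs and the base point lie outside the region being changed. The first move is due to Satoh \cite{Sat}; see also \cite{BS}.

\begin{lemma}\label{bandlemma}
Let $L'$ be obtained from $L$ by an oriented band move, and let $\alpha$, $\alpha'$ be the core and cocore of the band. Then $F(L;\alpha,\ldots)\cong F(L';\alpha',\ldots)$.
\end{lemma}
{\it Proof.\/}
Take the handle along $\alpha$ to be the product of the band with an interval $I\subset S^1$. The cross-section of the surface is then $L'$ over $I$ and $L$ over the complementary interval. Expand $I$ until the complementary interval is short.
\qed

\medskip

The {\it standard arc} of a rational tangle is the unknotted arc joining its two strings, of which the tangle ball is a regular neighborhood.

\begin{lemma}\label{ratlemma}
Let $L'$ be obtained from $L$ by replacing a rational tangle by another with the same oriented end points. If $\alpha,\alpha'$ are their standard arcs, then $F(L;\alpha,\ldots)\cong F(L';\alpha',\ldots)$.
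\end{lemma}
{\it Proof.\/}
Rational tangles are the vertices of the Farey graph. Adjacent tangles differ by a band move whose core and cocore are their standard arcs. The three pairings of the end points correspond to the three classes of slopes modulo $2$, and exactly two pairings are compatible with the orientations. In suitable coordinates these are the slopes $a/b$ with $ab$ even. Continued fractions with even entries show that they span a connected subgraph. Apply Lemma~\ref{bandlemma} along a path in this subgraph.
\qed

\begin{lemma}\label{twistlemma}
Let a cylinder $D^2\times[0,1]$ meet $L$ in three vertical strands, through points $e_1,e_2,e_3\in D^2$, with the first two oppositely oriented. Let $b\subset D^2\times\{0\}$ be an arc from $e_1$ to $e_2$, and let $L_b$ be the result of the band move along $b\times[0,1]$. Suppose that the third strand lies on the component of $L_b$ containing the base point. If $L'$ is obtained from $L$ by two full twists of the cylinder, in either direction, then $F(L;b,\ldots)\cong F(L';b,\ldots)$.
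\end{lemma}
{\it Proof.\/}
Choose coordinates in which $e_3$ is the center of $D^2$ and $b$ is radial. The twisting rotates $D^2\times\{u\}$ by $\pm4\pi u$. It fixes the third strand and turns $b\times[0,1]$ into a helicoid, and the band move on $L'$ along this helicoid again gives $L_b$. By Lemma~\ref{bandlemma}, the two surfaces are $F(L_b;b',\ldots)$ and $F(L_b;b'',\ldots)$. Here $b'$ is vertical, and $b''$ has the same ends but winds twice around the third strand.

In the complement of $F(L_b;\ldots)$, these cores differ by the square of a meridian of the third strand. That meridian is conjugate to $\mu$ by hypothesis, so its square is the central element $s^{\pm1}$. Sliding one end of the core once around the circle $\{{\rm pt}\}\times S^1$ on the surface removes the difference.
\qed

\subsection*{Trivial handles}

Let $p\geq3$ be odd, and let $L$ be a based link such that $Y=\Sigma_2(L)$ has finite cyclic first homology. The preimage in $Y$ of an arc $\alpha$ is a circle $\tilde\alpha$.

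\begin{definition}{\rm
An arc $\beta$ is a {\it $p$-arc} if $\pi_1(Y)/\nc{\tilde\beta}\cong\Z_p$.
}\end{definition}

\begin{lemma}\label{trivlemma}
Let $\beta$ be a $p$-arc, and let $\alpha$ be a disjoint arc with $[\tilde\alpha]\in pH_1(Y)$. Then $F(L;\beta)$ is connected, and $F(L;\beta,\alpha)\cong F(L;\beta)\#U_1$. If $\pi_1(Y)=\Z_p$, the same holds with $\beta$ omitted.
\end{lemma}
{\it Proof.\/}
Let $\Gamma$ be the quotient of the link group by the squares of all meridians. It contains $\pi_1(Y)$ with index two, and $\tilde\beta$ represents $x_\beta y_\beta^{-1}$. Conjugation by $x_\beta$ inverts this element, so it has the same normal closure in $\pi_1(Y)$ as in $\Gamma$. Hence $\Gamma/\nc{\tilde\beta}$ has order $2p$. Its abelianization is $\Z_2^d$, where $d$ is the number of components of $L\cup\beta$. Thus $d=1$.

Let $G$ be the group of $F(L;\beta)$. All its positive meridians are conjugate, so $G/\langle s\rangle=\Gamma/\nc{\tilde\beta}$. The commutator subgroup $[G,G]$ meets $\langle s\rangle$ trivially, and maps onto the subgroup $\pi_1(Y)/\nc{\tilde\beta}$ of index two. Therefore $G=\Z_p\rtimes\langle\mu\rangle$. Since $H_1(G)=\Z$, conjugation by $\mu$ minus the identity is surjective on $\Z_p$, and hence injective. So the centralizer of $\mu$ is $\langle\mu\rangle$.

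The hypothesis on $\alpha$ says that $x_\alpha=y_\alpha$ in $G$. Slide both ends of its core along the surface to the base point of $G$. The core then represents an element $\gamma\in G$ with $\gamma\mu\gamma^{-1}=\mu$. Thus $\gamma$ is a power of $\mu$, and the core is homotopic to a short one. The same proof gives the last statement.
\qed

\begin{definition}{\rm
If $L$ has a $p$-arc $\beta$, put $W_p(L)=F(L;\beta)\#U_1$.
}\end{definition}

This surface does not depend on $\beta$. Indeed, two $p$-arcs can be made disjoint, their lifts lie in $pH_1(Y)$, and Lemma~\ref{trivlemma} gives
$$F(L;\beta)\#U_1\cong F(L;\beta,\beta')\cong F(L;\beta')\#U_1 .$$
For $K(p,q)$ a short arc is a $p$-arc, so
\begin{equation}\label{wp}
W_p(K(p,q))\cong\tau^2_2(K(p,q)).
\end{equation}

\section{Equivalences from surgery on torus knots}\label{torussec}

\subsection*{Constructions}

We unknot a torus knot by crossing changes, and follow their effect on a surgery manifold and on its branch link.

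\begin{lemma}\label{heeglemma}
Let $N,Q\geq2$ be coprime, let $k=(N-1)(Q-1)/2$, and let $r$ be rational. There are knots $J_0,\ldots,J_k$, with $J_0$ trivial and $J_k=T(N,Q)$, whose $r$-surgeries have genus two Heegaard splittings $Y_i=H\cup H_i$ with the following properties.
\begin{enumerate}
\item A fixed curve $\nu\subset\partial H$ is a meridian of every $J_i$, and its surface framing is zero. The linking number with $J_i$ is a homomorphism $\xi:H_1(H)\to\Z$ independent of $i$.
\item The gluing maps of $Y_i$ and $Y_{i+1}$ differ by a Dehn twist about a separating curve $\delta_i\subset\partial H$. This curve bounds a punctured torus containing $\nu$.
\end{enumerate}
\end{lemma}
{\it Proof.\/}
Let $T=\R^2/\Z^2$ and write $S^3=V_1\cup T\times[0,1]\cup V_2$. Here horizontal curves bound disks in the solid torus $V_1$, vertical curves bound disks in $V_2$, and lines of slope $Q/N$ are positive torus knots. Put $z=(0,0)$ and $w=(-\epsilon,\epsilon)$ for small $\epsilon>0$. For a loop $\omega$ in $T\setminus\{z\}$ based at $w$, let $J(\omega)$ consist of $\{z\}\times[0,1]$, the graph of $\omega$, and two copies of the segment $zw$ pushed into $V_1$ and $V_2$.

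Consider the triangle with vertices $w$, $w+(N,0)$, $w+(N,Q)$. If $\omega$ follows the hypotenuse, then $J(\omega)=T(N,Q)$. If $\omega$ follows the two legs, then $J(\omega)$ is trivial, since the horizontal part unwinds in $V_1$ and the vertical part in $V_2$. The triangle contains $k$ lattice points. Pushing the path across them one at a time gives loops $\omega_0,\ldots,\omega_k$, and we put $J_i=J(\omega_i)$.

The loop $\omega_{i+1}\omega_i^{-1}$ is conjugate to a small loop around $z$. Pushing $w$ along it is therefore a Dehn twist about a curve $\delta_i\subset\partial V_1$ that bounds a disk containing $z$ and $w$. So $J_{i+1}$ comes from $J_i$ by $\pm1$-surgery on $\delta_i$. As $\delta_i$ has linking number zero with $J_i$, surgery slopes are preserved.

Let $H$ be $V_1$ with a neighborhood of the arc of $J_i$ removed, and let $\nu$ be a meridian of that arc. The rest of the knot exterior is also a genus two handlebody, in which the meridian is primitive. The surgery solid torus is attached to it along an annulus with this core, so their union $H_i$ is a handlebody. Finally, the $J_i$ are homotopic in the complement of $H$, so $\xi$ does not depend on $i$.
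\qed

\medskip

The hyperelliptic involution of $\partial H$ extends over both handlebodies, and presents $Y_i$ as the double cover of $S^3$ branched over a link $L_i$ in $3$-bridge position \cite{BH}. Up to isotopy, a non-separating curve on $\partial H$ is the lift of an arc on the bridge sphere. The end points of that arc depend only on the class of the curve modulo $2$. Let $e_1,e_2$ be the end points of the arc under $\nu$.

The punctured torus bounded by $\delta_i$ covers a disk $D_i$ that contains $e_1,e_2$ and one other branch point. The twist about $\delta_i$ covers two full twists of $D_i$. Thus $L_{i+1}$ is obtained from $L_i$ by two full twists of a thin cylinder $D_i\times[0,1]$.

Choose a basis $\nu,\lambda_i$ for the homology of the punctured torus with $\xi(\lambda_i)=0$. For odd $p$ the class $p\nu+2\lambda_i$ is primitive, and it is congruent to $\nu$ modulo $2$. It therefore gives an arc $b_i\subset D_i$ such that
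\begin{equation}\label{bi}
\partial b_i=\{e_1,e_2\},\qquad \xi(\tilde b_i)=p .
\end{equation}

\subsection*{Two handles}

For even $n$, let $A_n$ be the torus link $K(n,1)$, oriented as the boundary of an annulus. It is invertible and its components can be interchanged, so it is well defined as a based link.

\begin{proposition}\label{keyprop}
Let $p\geq3$, let $N$ be an odd positive multiple of $p$, and let $Q$ be a positive even integer coprime to $N$. Then $K(N,Q)$ and $A_{NQ}$ have $p$-arcs, and $W_p(K(N,Q))\cong W_p(A_{NQ})$.
\end{proposition}
{\it Proof.\/}
Apply the construction with $r=n=NQ$. Then $H_1(Y_i)=\Z_n$ is generated by $\nu$, and a curve $\gamma\subset H$ has class $\xi(\gamma)\nu$. Since $n$ is even, $L_i$ has two components. The points $e_1,e_2$ lie on different components, because $\nu$ is non-zero in $H_1(Y_i;\Z_2)$. Orient $L_0$ so that the strands through $e_1,e_2$ have opposite directions, and put the base point in the bridge ball under $H$. Every $L_i$ inherits these data.

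{\it Step 1: $W_p(L_i)\cong W_p(L_{i+1})$.}
As $\xi$ is onto, $H_1(H)=\Z^2$ contains a primitive class on which $\xi$ equals $p$. Diffeomorphisms of $H$ realize all of $GL_2(\Z)$, so this class is represented by a curve on $\partial H$ that belongs to a free basis of $\pi_1(H)$. Let $\beta$ be the arc under this curve, pushed into the bridge ball. The group $\pi_1(Y_i)/\nc{\tilde\beta}$ is cyclic, and hence equals $\Z_n/p\Z_n=\Z_p$. So $\beta$ is a $p$-arc for every $L_i$.

By (\ref{bi}), the band move along $b_i$ turns $L_i$ into a knot, so Lemma~\ref{twistlemma} applies. With Lemma~\ref{trivlemma} it gives
$$W_p(L_i)\cong F(L_i;\beta,b_i)\cong F(L_{i+1};\beta,b_i)\cong W_p(L_{i+1}).$$

{\it Step 2: $L_0=A_n$.}
Since $Y_0=L(n,1)$, (B4) identifies $L_0$ with $K(n,1)$ as an unoriented link. The vertical band along the arc under $\nu$ defines an oriented band move. Its effect on $Y_0$ is $0$-surgery on $\nu$, which gives $S^3$. So this move unknots $L_0$, and the signature of $L_0$ has absolute value at most $1$. With the closed braid orientation, $K(n,1)$ has signature $\pm(n-1)$, and $n\geq6$. Hence $L_0$ has the other orientation.

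{\it Step 3: $W_p(L_k)\cong W_p(K(N,Q))$.}
By (B4) and (B5), $L_k=K(N,Q)\#K(Q,N)$. Write the second summand as a union of two rational tangles, with the connected sum taken in the first. Let $\alpha$ be the standard arc of the second. By general position and shrinking, we may assume that its ball misses $\beta$ and the base point. The class of $\tilde\alpha$ lies in the summand $\Z_Q$ of $H_1(Y_k)$, and so in $pH_1(Y_k)$.

The tangles that can be substituted for the second one to give a trivial knot are the Farey neighbors of a vertex. They represent two of the three classes modulo $2$, so one of them is compatible with the orientations. Substituting it changes $L_k$ to $K(N,Q)$. The new standard arc $\alpha'$ lies in the trivial summand, so $\tilde\alpha'$ is null-homotopic. The curves $\tilde\alpha$ and $\tilde\alpha'$ have the same exterior, and therefore
$$\pi_1L(N,Q)/\nc{\tilde\beta}=\pi_1L(N,Q)/\nc{\tilde\beta,\tilde\alpha'}=\pi_1(Y_k)/\nc{\tilde\beta,\tilde\alpha}=\Z_p .$$
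Thus $\beta$ is a $p$-arc for $K(N,Q)$. By Lemmas~\ref{ratlemma} and \ref{trivlemma},
$$W_p(L_k)\cong F(L_k;\beta,\alpha)\cong F(K(N,Q);\beta,\alpha')\cong W_p(K(N,Q)).\quad\qed$$

\begin{theorem}\label{flexthm}
Let $p\geq3$ be odd, and let $q,q'$ be coprime to $p$. If $qq'$ is a square modulo $p$, then $\tau^2_2(K(p,q))\cong\tau^2_2(K(p,q'))$.
\end{theorem}
{\it Proof.\/}
Choose an odd $a>0$ with $a^2\equiv qq'\pmod p$. Choose an even $Q>0$ coprime to $pa$ with $aQ\equiv q\pmod p$, and an even $Q'>0$ with $QQ'\equiv1\pmod{pa}$. Then $aQ'\equiv q'\pmod p$. Two applications of Proposition~\ref{keyprop} give
$$W_p(K(p,q))=W_p(K(p,aQ))\cong W_p(A_{paQ})\cong W_p(K(pa,Q)).$$
In the same way $W_p(K(p,q'))\cong W_p(K(pa,Q'))$. But $K(pa,Q)\cong K(pa,Q')$, and the result follows from (\ref{wp}).
\qed

\subsection*{One handle}

\begin{proposition}\label{oneprop}
Let $q>0$ be even and $p=6q\pm1$. Then $\tau^2_1(K(p,q))\cong\tau^2_1(K(p,4q))$.
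\end{proposition}
{\it Proof.\/}
Apply the construction with $(N,Q)=(3,2)$ and $r=p/q$, so that $k=1$. By (B4) and (B5), $L_0=K(p,q)$ and $L_1=K(p,4q)$. Zero surgery on $\nu\subset Y_0$ gives a manifold whose first homology has even order $q$. So the corresponding band move splits $L_0$ into two components, and the strands through $e_1,e_2$ are oppositely oriented. Put the base point on the third strand, just outside the cylinder. Lemma~\ref{twistlemma} gives $F(L_0;b_0)\cong F(L_1;b_0)$. Both handles are trivial, by (\ref{bi}) and the last statement of Lemma~\ref{trivlemma}.
\qed

\medskip

The two classical knots here are never equivalent. Indeed $4q\not\equiv q$ modulo $p$, and $4q^2\equiv1$ together with $36q^2\equiv1$ would force $p$ to divide $8$.

\section{Applications to knotted surfaces}\label{mainsec}

\subsection*{Classification}

\begin{theorem}\label{mainthm}
Let $K,K'$ be any oriented knots, and let $m\geq2$ and $g\geq0$.
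\begin{enumerate}
\item If $m\geq3$ or $g=0$, then $\tau^m_g(K)\cong\tau^m_g(K')$ if and only if $K\cong K'$.
\item If $g\geq2$, then $\tau^2_g(K)\cong\tau^2_g(K')$ if and only if $K\approx K'$.
\item If $\tau^2_1(K)\cong\tau^2_1(K')$, then $K\approx K'$. There are infinitely many such pairs with $K\not\cong K'$.
\end{enumerate}
\end{theorem}
{\it Proof.\/}
The necessary conditions are given by Theorem~\ref{rigidthm}, and the pairs in (3) by Proposition~\ref{oneprop}. For sufficiency in (2), write $\tau^2_g(K)$ as the connected sum of $U_g$ with the twist spins of the prime summands. Theorem~\ref{flexthm} changes one $2$-bridge summand at a time, and the same summand $U_2$ can be used each time.
\qed

\begin{remark}{\rm
For non-trivial $K$, the number $m\geq2$ is determined by the knot quandle of $\tau^m(K)$ \cite{TT}, and trivial handles do not change this quandle. So there are no further equivalences between different values of $m$.
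}\end{remark}

\subsection*{Invertibility of twist spins}

The closest earlier results are the following.

\begin{itemize}
\setlength{\itemsep}{-2pt}
\item Farber \cite{Far} and Ruberman \cite{Rub} found non-invertible twist spins by means of linking pairings and Casson--Gordon invariants.

\item Gordon \cite{Gor03} proved the converse of Litherland's result, in genus zero, for torus knots, for $2$-bridge knots with $m=2$, and for hyperbolic knots with $m\geq3$.

\item Cocycle invariants gave non-invertibility in every genus for the $2$-twist spun trefoil \cite{CJKLS} and for a family of twist spun torus knots \cite{AS}. They were computed for $3$-colorable table knots in \cite{CEGS}, and for $2$-bridge knots in \cite{Iwa}.

\item Tanaka and Taniguchi \cite{TT} obtained the genus zero case of Theorem~\ref{mainthm}(1) for twist spins with finite knot quandle.

\item Fukuda and Ishikawa \cite{FI} distinguished most branched twist spins by their groups, and Hillman \cite{Hil} showed that only finitely many share a given group. The group cannot distinguish $K$ from $K^*$ or $-K$.
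\end{itemize}

The classification gives the following statement, with no restriction on the knot.

\begin{theorem}\label{invthm}
Let $K$ be any oriented knot, and let $m\geq2$ and $g\geq0$.
\begin{enumerate}
\item If $m\geq3$ or $g=0$, then $\tau^m_g(K)$ is invertible if and only if $K$ is $(+)$-amphicheiral.
\item If $g\geq2$, then $\tau^2_g(K)$ is invertible if and only if $K\approx K^*$. This condition is also necessary for $g=1$.
\item In all cases, $\tau^m_g(K)$ is $(+)$-amphicheiral if and only if $K$ is invertible.
\end{enumerate}
\end{theorem}
{\it Proof.\/}
Combine (\ref{lith}) with Theorem~\ref{mainthm}. For (3), note that $K\approx-K$ implies $K\cong-K$, because $2$-bridge knots are invertible.
\qed

\medskip

A prime knot satisfies $K\approx K^*$ and $K\not\cong K^*$ exactly when it is a chiral $2$-bridge knot and every prime factor of its determinant is congruent to $1$ modulo $4$. For all other prime knots, the criterion in (1) holds for every $m\geq2$ and every $g\geq0$.

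\begin{example}{\rm
This includes all $3$-colorable prime knots. Among those with at most nine crossings, only $8_{18}$ is amphicheiral. Thus for each of the others, including $8_{20}$, the surface $\tau^m_g(K)$ is non-invertible for all $m\geq2$, odd or even, and all $g$. The knot $8_{18}$ is $(+)$-amphicheiral, so its surfaces are invertible by (\ref{lith}). It must therefore be removed from the list in the last theorem of \cite{CEGS}.
}\end{example}

\begin{example}{\rm
The sphere $\tau^2(5_1)$ is non-invertible, but $\tau^2_2(5_1)$ is invertible. For $8_1=K(13,2)$ a single handle has this effect. The sphere $\tau^2(8_1)$ is non-invertible, while Proposition~\ref{oneprop} gives $\tau^2_1(8_1)\cong\tau^2_1(K(13,8))$, and $K(13,8)=6_3$ is $(+)$-amphicheiral.
}\end{example}

\begin{remark}{\rm
The question left open is whether Theorem~\ref{flexthm} always holds with one handle in place of two. For instance, we do not know whether the torus $\tau^2_1(5_1)$ is invertible.
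}\end{remark}

\end{document}
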